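\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rD}{{\rm D}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\sT}{{\sf T}}
\newcommand{\ee}{\varepsilon}
\newcommand{\pGS}{\phi_{\rm GS}}
\newcommand{\myStep}[2]{\par\medskip\noindent{\bf Step #1} --- #2\par\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The attractors created in boundary Hopf bifurcations of three-dimensional Filippov systems.}
\author{Claude}
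\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a boundary Hopf bifurcation, an equilibrium with purely imaginary eigenvalues lies on a discontinuity surface. For three-dimensional Filippov systems, Simpson recently computed the limiting piecewise-linear map for the adjoining curve of grazing-sliding bifurcations, and explored its attractors numerically. We determine the dynamics of the Filippov system itself, without truncation, on the whole half-neighbourhood of parameters for which the equilibrium is admissible. Generically, near the grazing cycle there is at most one attractor with sliding. It is periodic or chaotic according to explicit inequalities. When the real eigenvalue of the equilibrium is negative, we also account for every forward orbit in a neighbourhood that does not shrink with the parameters. Long sliding segments contribute at most one further periodic orbit, and the attractor with sliding remains unique. We show that sliding Shilnikov orbits can occur if the real eigenvalue is positive or the equilibrium is virtual, so this last result does not extend to those cases.
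\end{abstract}

\section{Introduction}
\label{sec:intro}

An unfolding is most useful when it says what orbits do, in addition to where the bifurcation curves lie. For smooth systems this can often be achieved by restricting to a planar centre manifold. Piecewise-smooth systems usually admit no such reduction, so a bifurcation that is understood in the plane may behave quite differently in three dimensions.

We consider systems
\begin{equation}
\dot{X} = \begin{cases}
F_L(X;\nu,\eta), & H(X;\nu,\eta) < 0, \\
F_R(X;\nu,\eta), & H(X;\nu,\eta) > 0,
\end{cases}
\label{eq:F}
\end{equation}
with $X \in \mathbb{R}^3$ and $\nu,\eta \in \mathbb{R}$, where motion on $\Sigma = \{H=0\}$ follows Filippov's convention \cite{Fi88}. A {\em boundary Hopf bifurcation} is a Hopf bifurcation of $F_R$ at a point of $\Sigma$. Curves of Hopf, boundary equilibrium, and grazing-sliding bifurcations meet there. The planar case is treated in \cite{DeDe11,DiPa08}.

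In three dimensions, the leading-order Poincar\'e map at a grazing-sliding bifurcation is generically the border-collision normal form \cite{DiKo02,NuYo92}
\begin{equation}
(x,y) \mapsto \begin{cases}
(\tau_L x + y + \mu,\ 0), & x \le 0, \\
(\tau_R x + y + \mu,\ -\delta_R x), & x \ge 0.
\end{cases}
\label{eq:bcnf}
\end{equation}
The main theorem of Simpson \cite{Si26} gives the limits of $\tau_L$, $\tau_R$, and $\delta_R$ at a boundary Hopf bifurcation. Numerical work in that paper suggests that the limiting map has at most one attractor, which may be chaotic. Proofs are left open there, as is the description of the dynamics due to the boundary equilibrium bifurcation.

Even a full analysis of the limiting map would not describe the flow. The map is a truncation, and its right piece has an eigenvalue $1$, so the neglected terms can accumulate over long excursions. Also, the map does not see orbits with long sliding segments.

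This paper treats both issues. Theorem \ref{th:small} classifies the dynamics of \eqref{eq:F} near the grazing cycle, with no condition on the relative sizes of $\nu$ and $\eta$. Theorem \ref{th:global} extends the classification to a fixed neighbourhood in phase space when the real eigenvalue of the equilibrium is negative. The outcome is simpler than for general grazing-sliding and boundary equilibrium bifurcations, which can each create several attractors with sliding \cite{GlKo12,Si18}.

We build on the following work. One-dimensional return maps for \eqref{eq:bcnf} were used by Kowalczyk \cite{Ko05} to obtain chaos in some parameter regions, and are developed in \cite{GlKo12,Si24,Si26c}. Sufficient conditions for chaos to survive higher-order terms near a given border-collision bifurcation appear in \cite{GhSi24,SiGl21}. Arguing by the growth of line segments is classical, and was suggested for the limiting map in \cite{Si26}. Counting invariant measures by turning points is due to Li and Yorke \cite{LiYo78}. Our truncated system is a case of the normal form of \cite{Si18}, and our quantity $\Lambda$ extends the multiplier of \cite{Si26b}. To bound the number of cycles we show that they all have the same stability, a strategy familiar from planar piecewise-linear systems \cite{CaFe21}.

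The results are stated in \S\ref{sec:thm}, and coordinates are set up in \S\ref{sec:coords}. Theorem \ref{th:small} is proved in \S\ref{sec:small}. In \S\ref{sec:trunc} we analyse the truncated system, then in \S\ref{sec:global} prove Theorem \ref{th:global}. Models are discussed in \S\ref{sec:appl}, and open cases in \S\ref{sec:conc}. Two calculations are deferred to appendices.

\section{Statement of the main results}
\label{sec:thm}

\subsection{Assumptions}

Let $F_L$, $F_R$, and $H$ be $C^3$. Let $X^*(\nu,\eta)$ be a zero of $F_R$ with eigenvalues $\alpha \pm \ri \beta$ and $\gamma$, and put $\rho(\nu,\eta) = H(X^*(\nu,\eta);\nu,\eta)$. A subscript $0$ indicates evaluation at $(\nu,\eta) = (0,0)$. At $X_0 = X^*(0,0)$, with zero parameters, let
\[
u = \nabla H, \qquad d = F_L, \qquad M_R = \rD F_R .
\]
Let $v$ and $w^\sT$ be right and left eigenvectors of $M_R$ for $\gamma_0$, with $w^\sT v = 1$, and let $\chi_{\rm HB}$ be the first Lyapunov coefficient. We assume:
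\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(A1)] $\rho(0,\eta) \equiv 0$, $\alpha(\nu,0) \equiv 0$, $\frac{\partial \rho}{\partial \nu}(0,0) > 0$, and $\frac{\partial \alpha}{\partial \eta}(0,0) > 0$;
\item[(A2)] $\beta_0 > 0$, $\gamma_0 \ne 0$, and $\chi_{\rm HB} \ne 0$;
\item[(A3)] $u^\sT d > 0$, and $u$ and $w$ are linearly independent;
\item[(A4)] $u^\sT v \ne 0$.
\end{itemize}
Conditions (A1)--(A3) are the hypotheses of \cite[Theorem 2.1]{Si26}. That theorem shows that, for $\nu > 0$, the Hopf cycle grazes $\Sigma$ along a curve $\eta = \pGS(\nu) = \cO(\nu^2)$. It also shows that as $\nu \to 0$ the coefficients in \eqref{eq:bcnf} tend to $\tau_R = 1+\lambda$, $\delta_R = \lambda$, and
\begin{equation}
\tau_L = \lambda + (1-\lambda) \frac{u^\sT v \, w^\sT d}{u^\sT d},
\qquad \text{where } \lambda = \re^{2\pi\gamma_0/\beta_0}.
\label{eq:tauL}
\end{equation}
From now on $\tau_L$ denotes this limit. Condition (A4) is the observability condition needed to reach the form \eqref{eq:bcnf}. It holds automatically unless $\tau_L = \lambda$. Define
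\[
s^* = \begin{cases}
\infty, & \gamma_0 < 0, \\[1mm]
\dfrac{1 + \sqrt{1+\lambda+\lambda^2}}{1+\lambda}, & \gamma_0 > 0.
\end{cases}
\]

\subsection{Small orbits}

The system $\dot{Z} = M_R Z$ has a unique periodic orbit $\mathcal{Z}$ on which $\min u^\sT Z = -1$. For $\nu > 0$, the ellipse $X^* + \rho \mathcal{Z}$ touches $\Sigma$ to leading order. Given $r > 0$, let $\cT$ be the $r\nu$-neighbourhood of this ellipse. We call a forward orbit {\em small} if it stays in $\cT$ and has infinitely many sliding segments.

Sliding segments end on the curve $\Gamma \subset \Sigma$ where $F_R$ is tangent to $\Sigma$. By a {\em chaotic attractor} we mean a compact invariant set, formed by the forward orbits of a finite union $\cI$ of arcs of $\Gamma$, with the following properties. In a suitable coordinate, the first return map to $\cI$ is continuous, piecewise-$C^1$, and uniformly expanding. Moreover, it has an ergodic invariant probability measure equivalent to length on $\cI$. Such a set has a dense orbit and a positive Lyapunov exponent, and an open set of orbits lands on it.

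\subsection{The truncated system}

Let
\begin{equation}
\omega = -\frac{\gamma_0}{\beta_0}, \qquad
a = \omega + \frac{u^\sT M_R d}{\beta_0 \, u^\sT d}, \qquad
b = \frac{\gamma_0 \, u^\sT M_R^{-1} d}{u^\sT d}.
\label{eq:ab}
\end{equation}
For $m \in \mathbb{R}$, let $T_m$ denote the following system on the half-space $h \ge 0$:
\begin{equation}
(\dot{h},\dot{\ell},\dot{y}) = \begin{cases}
(0,\ -y - a\ell,\ b\ell + \omega m), & h = 0,\ \ell > 0 \quad \text{(sliding motion)}, \\
(-\omega h - \ell,\ -y,\ \ell + \omega m), & \text{otherwise} \quad \text{(free motion)}.
\end{cases}
\label{eq:T}
\end{equation}
Suppose $\omega > 0$ and $b \ne 0$. For $q > 1$, the orbit of $(0,0,q)$ under $T_1$ returns to $h = 0$ and slides. If sliding ends, write the end point as $(0,0,\Psi(q))$. We will see that $\Psi$ is defined on an interval $(1,q_{\max})$, with $q_{\max} \le \infty$, and that
\[
\Lambda = \lim_{q \to q_{\max}} \frac{\Psi(q)}{q} \in [0,\infty]
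\]
exists. It depends only on $\omega$, $a$, and $b$. The value $\Lambda = 1$ requires either a periodic orbit of $T_0$, or a homoclinic orbit to the pseudo-equilibrium of $T_1$.

\subsection{Theorem statements}

\begin{theorem}
Suppose {\rm (A1)--(A4)} hold and $\tau_L \ne \pm 1$. If $\gamma_0 > 0$, suppose also $\tau_L \notin \{0,-s^*\}$. For every sufficiently small $r > 0$ there exists $\delta > 0$ such that the following hold for all $0 < \nu < \delta$ and $|\eta| < \delta$.
\begin{enumerate}
\item[1)] Let $\gamma_0 (\eta - \pGS(\nu)) > 0$. If $\tau_L < 1$, there are no small orbits. If $\tau_L > 1$, there is exactly one small periodic orbit. It is unstable, and every small orbit lands on it.
\item[2)] Let $\gamma_0 (\eta - \pGS(\nu)) < 0$.
\begin{enumerate}
\item[a)] If $\tau_L > 1$, there are no small orbits.
\item[b)] If $-1 < \tau_L < 1$, then $\cT$ contains an asymptotically stable periodic orbit $\cA$ with one loop and one sliding segment.
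\item[c)] If $-s^* < \tau_L < -1$, then $\cT$ contains a chaotic attractor $\cA$.
\item[d)] If $\tau_L < -s^*$, the initial points of small orbits are nowhere dense.
\end{enumerate}
In cases (b) and (c), the initial points of small orbits that do not converge to $\cA$ are nowhere dense. If $\gamma_0 < 0$, then in case (b) every small orbit converges to $\cA$. If $\gamma_0 < 0$, then in case (c) every small orbit starting outside a Lebesgue null set lands on $\cA$, and its returns to $\cI$ equidistribute with respect to the invariant measure.
\end{enumerate}
\label{th:small}
\end{theorem}

\begin{theorem}
Suppose {\rm (A1)--(A4)} hold, $\gamma_0 < 0$, $\tau_L \ne \pm 1$, $b \ne 0$, and $\Lambda \ne 1$. For every sufficiently small $r > 0$ there exist $\delta > 0$ and a neighbourhood $U$ of $X_0$ such that the following hold for all $0 < \nu < \delta$ and $|\eta| < \delta$ with $\eta \ne \pGS(\nu)$.
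\begin{enumerate}
\item[1)] If $(\tau_L - 1)(\Lambda - 1) < 0$, then $U$ contains a hyperbolic periodic orbit $\cC$ that has one sliding segment and is not small. It is asymptotically stable if $\tau_L > 1$, which requires $a > 0$ and $b > 1$. It is unstable if $\tau_L < 1$.
\item[2)] Every forward orbit that stays in $U$ is eventually small, or converges to one of the following: $X^*$, the Hopf cycle, the pseudo-equilibrium (a saddle, admissible only if $b < 0$), or $\cC$ (only if $(\tau_L - 1)(\Lambda - 1) < 0$).
\end{enumerate}
\label{th:global}
\end{theorem}

Thus for $\gamma_0 < 0$ the attractor with sliding in $U$ is $\cA$ if $\tau_L < 1$ and $\eta > \pGS(\nu)$, is $\cC$ if $\tau_L > 1 > \Lambda$, and is absent otherwise. Chaos requires no hypotheses beyond those of \cite{Si26} and two inequalities.

\begin{corollary}
Suppose {\rm (A1)--(A3)} hold, $\gamma_0 < 0$, and $\tau_L < -1$. Then \eqref{eq:F} has a chaotic attractor for all sufficiently small $(\nu,\eta)$ with $\nu > 0$ and $\eta > \pGS(\nu)$. If also $b \ne 0$, then $\Lambda < 1$, so Theorem \ref{th:global} applies and $\cC$ is absent.
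\label{co:chaos}
\end{corollary}

Neither $\gamma_0 < 0$ nor $\nu > 0$ can be dropped from Theorem \ref{th:global}. A {\em sliding Shilnikov orbit} spirals out of an unstable focus of the sliding vector field, leaves $\Sigma$ at a visible fold, and lands on the focus. Each of its neighbourhoods contains infinitely many sliding periodic orbits \cite{NoTe19}. For a related mechanism in boundary equilibrium bifurcations, see \cite{Gl18}.

\begin{proposition}
For each sign of $\gamma_0$ there is a system satisfying {\rm (A1)--(A4)} that, for all small $(\nu,\eta)$ with $\gamma_0 \nu > 0$, has a sliding Shilnikov orbit within distance $\cO(|\nu|)$ of $X_0$. When $\nu > 0$ and $r$ is small, this orbit is not contained in the closure of $\cT$.
\label{pr:shilnikov}
\end{proposition}

\section{Coordinates and local maps}
\label{sec:coords}

\subsection{Rescaling}
\label{sub:rescale}

Write $M = M_R/\beta_0$. By (A3) and (A4), $u^\sT$ annihilates no eigenvector of $M$. So the linear forms
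\[
h = u^\sT Z, \qquad \ell = -u^\sT (M + \omega I) Z, \qquad y = u^\sT (M + \omega I) M Z
\]
are independent. Since $(M^2+I)(M+\omega I) = 0$, they convert $\dot{Z} = MZ$ to the free motion of $T_0$, and convert $d/(u^\sT d)$ to $\hat{d} = (1,-a,b-1)$.

Choose parameter-dependent $C^3$ coordinates $Y = (h,\ell,y)$, with these differentials at the bifurcation, such that $h = H$ and such that $\ell + ah$ and $y - (b-1)h$ are first integrals of $F_L$. By adding constants we place $X^*$ at $\rho\,(1,-\omega,0)$. Then $F_L$ is a positive multiple of $\hat{d}$, so orbits that stay near $X_0$ enter $h \ge 0$ and remain there. After a change of time they satisfy
\begin{equation}
\dot{Y} = V(Y) + \chi(t) \hat{d}, \qquad h \ge 0, \quad \chi \ge 0, \quad h \chi = 0,
\label{eq:reflect}
\end{equation}
where $V$ is the $C^2$ field representing $F_R/\beta_0$. The sliding field is $V_S = V - V_1 \hat{d}$, and $\Gamma = \{h = V_1 = 0\}$.

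{\em Rescaling by $R$} means replacing $V(Y)$ with $V(RY)/R$. The new field has derivative $\rD V(RY)$ and vanishes at $\frac{\rho}{R}(1,-\omega,0)$. Hence, as $R,\nu,\eta \to 0$ with $\rho/R \to m$, it converges to the free field of $T_m$, in $C^1$ on bounded sets.

Orbits also converge on bounded time intervals, by the standard estimate for reflected equations. Indeed, take an inner product with $\langle \hat{d}, Y \rangle = h$. For two solutions of equations of the form \eqref{eq:reflect}, the $\hat{d}$-terms contribute $2(h-\tilde{h})(\chi-\tilde{\chi}) \le 0$ to $\frac{d}{dt}\|Y-\tilde{Y}\|^2$, so Gr\"onwall's inequality applies.

For $T_m$, the function $\zeta = (1+\omega^2) h + \omega \ell + y - m$ satisfies
\begin{equation}
\dot{\zeta} = -\omega \zeta + \kappa \chi, \qquad \text{where } \kappa = \omega^2 - a\omega + b.
\label{eq:zeta}
\end{equation}
In these coordinates we can take $v = (1,0,0)$ and $w^\sT = \rd\zeta/(1+\omega^2)$, so \eqref{eq:tauL} becomes
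\begin{equation}
\tau_L = \lambda + \frac{(1-\lambda)\kappa}{1+\omega^2} = 1 + \frac{(1-\lambda)(b-1-a\omega)}{1+\omega^2}.
\label{eq:tauL2}
\end{equation}
During free motion, $(\ell,y)$ rotates with period $2\pi$ about $(-\omega m,0)$, and
\begin{equation}
h - m - \frac{\zeta}{1+\omega^2} = -\frac{\omega(\ell + \omega m) + y}{1+\omega^2}
\label{eq:sinusoid}
\end{equation}
is a sinusoid.

\subsection{The maps near the grazing point}

Rescale by $\rho$. The rescaled field is $C^1$ jointly in $(Y,\nu,\eta)$, including at $\nu = 0$. The ellipse tends to the orbit $h = 1-\cos t$ of $T_1$, which touches $\Sigma$ at $Y_g = (0,0,1)$. Near $Y_g$ the surface $\Omega = \{V_1 = 0\}$ is transverse to $V$. Let $G$ be the return map of $V$ on $\Omega$, and put $x = h$ and $\xi = h \circ G$.

For $T_1$, both $\rd h$ and $\rd \zeta$ annihilate $V(Y_g)$. So \eqref{eq:zeta} and \eqref{eq:sinusoid} give
\begin{equation}
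\rd \xi = \rd x + \frac{\lambda-1}{1+\omega^2} \,\rd \zeta \qquad \text{at } Y_g .
\label{eq:dxi}
\end{equation}
Thus $(x,\xi)$ are coordinates on $\Omega$, in which $\Gamma = \{x = 0\}$ and $G(x,\xi) = (\xi,g(x,\xi))$ for some function $g$.

Given a point of $\Omega$ with $x \le 0$, follow $V$ backwards for the short time $T \ge 0$ needed to reach $\Sigma$, then follow $V_S$ to $\Gamma$. Write the result as $(0,D(x,\xi))$. This is the discontinuity map of \cite{DiKo02}, and $D(0,\xi) = \xi$. The next lemma is a uniform version of the calculation in \cite{Si26}.

\begin{lemma}
For each $\ee > 0$ there is a square $\cB$ centred at $(x,\xi) = (0,0)$ on which, for all sufficiently small $(\nu,\eta)$,
\begin{equation}
\|\nabla g - (-\lambda,\,1+\lambda)\| \le \ee, \qquad \|\nabla D - (\tau_L-1-\lambda,\,1)\| \le \ee .
\label{eq:close}
\end{equation}
For fixed parameters, $g$ is $C^2$ and $\nabla D$ is a $C^1$ function of $(x,\xi,T)$. The number $\mu = g(0,0)$ tends to $0$ with the parameters, and has the sign of $\gamma_0(\eta - \pGS(\nu))$.
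\label{le:local}
\end{lemma}

\begin{proof}
The estimate for $g$ holds because $\rD G(Y_g)$ has eigenvalues $1$ and $\lambda$ for $T_1$.

Let $J$ be the $C^2$ function near $Y_g$ that equals $\xi$ on $\Gamma$, is constant along $V_S$ on $\Sigma$, and is constant in the direction $\hat{d}$. Then $\rd J(V) = 0$ on $\Sigma$. With $\varphi_t$ the flow of $V$, we have $D = J \circ \varphi_{-T}$. The term containing $\rd T$ drops out of the derivative, leaving $\rd D = \rd J \circ \rD \varphi_{-T}$. This is continuous up to $x = 0$, depends continuously on the parameters, and has the stated regularity. For $T_1$ at $Y_g$, the form $\rd J$ annihilates $V$ and $\hat{d}$, and equals $\rd \xi$ along $\Gamma$. Hence, by \eqref{eq:tauL2} and \eqref{eq:dxi},
\[
\rd J = \frac{\lambda-1}{1+\omega^2}(\rd\zeta - \kappa \,\rd h) = \rd \xi + (\tau_L - 1 - \lambda)\,\rd x .
\]

At $\nu = 0$ the rescaled field is affine. It has an orbit in its focal plane that crosses $\Omega$ at the heights $1 - \re^{2\pi n\alpha/\beta}$, $n = 0,1,2$. Substituting these into $g$ gives $\mu = 2\pi(\lambda-1)\alpha/\beta + o(\eta)$. So $\frac{\partial \mu}{\partial \eta}(0,0)$ has the sign of $\gamma_0$. Finally, $\mu$ is $C^1$ and vanishes when $\eta = \pGS(\nu)$, because there the Hopf cycle passes through $(x,\xi) = (0,0)$.
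\end{proof}

\section{Proof of Theorem \ref{th:small}}
\label{sec:small}

In Step 1 we construct the return map on $\Gamma$ and control it over arbitrarily many loops. Steps 2 and 3 settle the simplest cases. In Step 4 we pass to a continuous induced map, which is analysed in Steps 5--7. Step 8 returns to the flow. Throughout, $s = -\tau_L$ and
\begin{gather*}
S_n = \sum_{i=1}^n \lambda^{i-1}, \qquad
p_n = \frac{1}{S_n} \sum_{i=1}^n i \lambda^{i-1}, \qquad
\bar{c}_n = n+1-p_n, \\
A_n = (1+s) S_n - 1, \qquad
E_n = \frac{1}{s A_n} + \frac{1}{A_{n+1}} \quad (\text{for } s > 0).
\end{gather*}
The following inequalities are proved in Appendix \ref{app:linear}.

\begin{lemma}~
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[i)] If $\lambda < 1$, then $p_n \le \bar{c}_n$ and $\bar{c}_n \to \infty$.
\item[ii)] If $s > 1$ and $A_2 \le 2$, then $\lambda < 1$ and $s < s p_n < \bar{c}_n$ for all $n \ge 2$.
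\item[iii)] If $\lambda > 1$, $0 < s < 1$, and $s p_n \ge 1$, then $E_n \le \frac{25}{28}$.
\item[iv)] If $\lambda > 1$ and $s > s^*$, then $E_1 < 1$, $p_n \to \infty$, and $s p_n > \bar{c}_{n+1}$ for all $n \ge 2$.
\end{enumerate}
\label{le:ineq}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:small}]~
\myStep{1}{The return map on $\Gamma$.}
Cut off the nonlinear parts of $g$ and $D$ so that \eqref{eq:close} holds on the whole plane (half-plane for $D$), with $\ee$ multiplied by a constant. We shrink $\cB$ so that the functions are unchanged on it. Below, $\ee$ is small in terms of $\tau_L$ and $\lambda$, and $K$ denotes constants that depend only on $\tau_L$ and $\lambda$.

Given $\xi$, let $x_0 = 0$, $x_1 = \xi$, and $x_{n+1} = g(x_{n-1},x_n)$. The orbit next meets $\Gamma$ after $n$ loops, where $n \ge 1$ is least with $x_n \le 0$. It does so at
\begin{equation}
f(\xi) = f_n(\xi) = D(x_n,x_{n+1}) = \mu + (\tau_L + \cO(\ee))\, x_n - (\lambda + \cO(\ee))\, x_{n-1} .
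\label{eq:fn}
\end{equation}
Let $\theta = \sqrt{\lambda}$ and $\Phi_n = x_n - \theta x_{n-1}$. By \eqref{eq:close},
\[
\Phi_{n+1} = \mu + (\theta + \cO(\ee)) \Phi_n + \left( (1-\theta)^2 + \cO(\ee) \right) x_n .
\]
Since $\theta \ne 1$, we obtain
\begin{equation}
\Phi_{n+1} \ge \mu + (\theta + \cO(\ee)) \Phi_n \qquad \text{whenever } x_n \ge 0 .
\label{eq:cone}
\end{equation}
Derivatives with respect to $\xi$ satisfy \eqref{eq:fn} and \eqref{eq:cone} with $\mu$ deleted. So, by induction, $x_n' \ge \theta x_{n-1}'$ and $x_n' \ge \theta^{n-1}$.

Suppose $\mu > 0$. If $\xi > 0$, then \eqref{eq:cone} gives $x_n > 0$ for all $n \ge 1$, so there is no return. On $\xi \le 0$ we have $f = f_1$, with $f_1(0) = \mu$ and $f_1' = \tau_L + \cO(\ee)$. If $\tau_L < 1$, then $f_1(\xi) \ge \xi + \mu$, so every orbit reaches $\xi > 0$. If $\tau_L > 1$, then $f_1$ has a negative repelling fixed point of size $\cO(\mu)$, and all other orbits reach $\xi > 0$ or tend to $-\infty$. This gives item 1.

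From now on $\mu < 0$. Scaling by $|\mu|$ preserves \eqref{eq:close}, so we set $\mu = -1$. We write $f$ and $f_n$ in the coordinate $z = \xi + 1$. Let $c_n$ be the zero of $x_n$, so that $c_1 = 1$. By induction $x_{n+1}(c_n) \le -1$, and the $c_n$ increase to a limit $c_\infty \le \infty$. The branch $f_1$ applies on $z \le 1$, and $f_n$ applies on $(c_{n-1},c_n]$. Points with $z \ge c_\infty$ never return.

If $\lambda < 1$, then \eqref{eq:cone} gives $\Phi_n \ge -K$ up to the return, provided $\xi > 0$. At the return $x_n \le 0 \le x_{n-1}$, so both of these numbers are bounded. Hence
\begin{equation}
|f_n| \le K \qquad \text{for all } n \ge 2, \text{ if } \lambda < 1 .
\label{eq:bounded}
\end{equation}
If $\lambda > 1$ and $\xi$ is large, then \eqref{eq:cone} shows that $\Phi_n$ increases. Hence $c_\infty \le K$ in this case.

For $\ee = 0$ we have $x_n - \lambda x_{n-1} = z - n$. This gives $x_n = S_n (z - \bar{c}_n)$ and $x_{n+1}(\bar{c}_n) = -p_n$, and therefore
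\begin{equation}
f_n' = -A_n, \qquad f_n(\bar{c}_n) = 1 - p_n, \qquad f_{n+1}(\bar{c}_n) = s p_n, \qquad \bar{c}_{n+1} = \bar{c}_n + \frac{p_n}{S_{n+1}} .
\label{eq:linear}
\end{equation}
On a bounded interval, any fixed number of branches and their end points are $\cO(\ee)$-close to these, in $C^1$. If $\lambda < 1$, only a bounded number of branches meet a given bounded interval, by Lemma \ref{le:ineq}(i). If $\lambda > 1$ and $s > 0$, the later branches are controlled by $|f_n'| \ge x_{n-1}' \ge \theta^{n-2}$.

\myStep{2}{The case $\tau_L > 0$.}
By \eqref{eq:fn}, $f \le 0$. So after one return only $f_1$ is used. If $\tau_L < 1$, it is a contraction with a fixed point in $z < 0$. If $\tau_L > 1$, then $f_1(z) \le z-1$ and all orbits tend to $-\infty$.

\myStep{3}{The case $0 \le s < 1$ and $\lambda < 1$.}
Here $f_1$ is a contraction of an interval $I_0 = [-e,1]$ into its interior, for a small fixed $e > 0$. Orbits that eventually use only $f_1$ converge to its fixed point. By \eqref{eq:bounded}, any other infinite orbit visits $(1,K]$ infinitely often.

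By checking the end points of each branch with \eqref{eq:linear} and Lemma \ref{le:ineq}(i), we find
\[
1 - z - \cO(\ee) \le f(z) \le s z + \cO(\ee), \qquad 1 < z \le K .
\]
Let $s' = \frac{1+s}{2}$. If $f(z) > 1$, then $f(z) \le s' z$. Otherwise $f^2(z) = (s + \cO(\ee))(1 - f(z))$ belongs to $[-e,s'z]$. So the values in $(1,K]$ decrease geometrically until the orbit enters $I_0$. Thus every infinite orbit converges to the fixed point.

\myStep{4}{A continuous induced map.}
For the remaining cases $s > 0$. Every branch has negative derivative, and $f_1$ has a fixed point $z^* \in (0,1)$. The orbit of $c_n$ grazes $\Sigma$, so
\[
f_n(c_n) \le 0, \qquad f_{n+1}(c_n) = f_1(f_n(c_n)) > z^* .
\]
Hence $f_n$ takes the value $z^*$ at exactly one point $z_n$, with $z_1 = z^*$. The first return map to $[z^*,\infty)$ is
\[
\hat{f}(z) = \begin{cases} f(z), & f(z) \ge z^*, \\ f_1(f(z)), & f(z) \le z^*, \end{cases}
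\]
and it is continuous on $[z^*,c_\infty)$. On $[z_n,z_{n+1}]$, which we call the $n$-th {\em tent}, it rises from $z^*$ to a peak at $c_n$, then falls to $z^*$. For $\ee = 0$ the two slopes are $sA_n$ and $-A_{n+1}$, and the peak value is $s p_n$.

Intervals below have positive length. An interval in $[z^*,c_\infty]$ that contains no $z_n$ lies in a single tent. If its parts on either side of the peak have lengths $l_1$ and $l_2$, then for $\ee = 0$ its image has length at least
\begin{equation}
\max(s A_n l_1,\, A_{n+1} l_2) \ge \frac{l_1+l_2}{E_n} .
\label{eq:growth}
\end{equation}
For bounded $n$ this persists up to a factor $1+\cO(\ee)$. For $\lambda > 1$ and large $n$, lengths are at least doubled, by the last estimate of Step 1.

\myStep{5}{The case $0 < s < 1$ and $\lambda > 1$.}
The fixed point $z^*$ attracts $(0,1)$. Suppose that no iterate of some interval meets the open set $(0,1) \cup (c_\infty,\infty)$. Then each iterate avoids the points $z_n$, so lies in one tent, whose peak value is at least $1$. By \eqref{eq:growth} and Lemma \ref{le:ineq}(iii), the lengths grow geometrically. This contradicts $c_\infty \le K$. So an open and dense set of points converges to $z^*$ or stops returning.

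\myStep{6}{The case $1 < s < s^*$.}
We claim that every interval has an iterate that meets $(c_\infty,\infty)$ or has $c_1$ in its interior. Suppose not. If an iterate contains some $z_n$, the next contains an interval $[z^*,W]$. This grows by a factor close to $s^2$ until it passes $c_1$. So every iterate lies in one tent, and does not have $c_1$ in its interior.

All slopes of $\hat{f}$ have modulus at least $s - \cO(\ee) > 1$. If $A_2 > 2$, both slopes of every tent with $n \ge 2$ exceed $2$ in modulus, uniformly. So the lengths grow geometrically.

If $A_2 \le 2$, then Lemma \ref{le:ineq}(ii) shows that $\hat{f}(z) - z$ is negative and bounded away from zero on $[z_2,K]$, and that $\hat{f} \le \hat{f}(c_1) < c_2$ on the first tent. By \eqref{eq:bounded}, all late iterates then lie to the left of $c_2$. They have no interior turning point, and again the lengths grow geometrically. In both cases the iterates are bounded, so we have a contradiction, and the claim follows.

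Next we find an invariant interval $I$ on which $\hat{f}$ has finitely many pieces. If $\lambda < 1$, take $I = [z^*,K]$, by \eqref{eq:bounded}. If $\lambda > 1$, note that for $\ee = 0$ we have $\hat{f}(c_1) = f_1(0) = s$ and
\begin{equation}
f_2(s) = s - A_2(s-1) = \lambda + 2s - (1+\lambda)s^2 .
\label{eq:crisis}
\end{equation}
This is positive because $s < s^*$. So $f$ maps $[0,\hat{f}(c_1)]$ into itself for small $\ee$, and we take $I = [z^*,\hat{f}(c_1)]$.

On $I$, each $f_n'$ is a $C^1$ function of $(z,T)$, by Lemma \ref{le:local}. The time $T$ is monotone in $z$, because $h \circ \varphi_{-T}$ increases with $T$ and with $z$. (For the latter, $T$ is small and $0 < x_{n+1}' \le (2+\lambda)x_n'$.) Hence $\hat{f}'$ has bounded variation on $I$.

We now use the following classical result \cite{BoGo97,LiYo78,Wo78}. Let a map of a compact interval have finitely many monotone $C^1$ pieces, with a derivative that has bounded variation and modulus bounded below by a constant greater than $1$. Then the map has finitely many ergodic absolutely continuous invariant probability measures. Each is equivalent to Lebesgue measure on a finite union of intervals, and almost every orbit equidistributes with respect to one of them.

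The support of each such measure for $\hat{f}|_I$ is forward invariant. By the claim, it contains a neighbourhood of $c_1$. Distinct ergodic measures are mutually singular, so there is only one, and its support $\cI$ defines $\cA$. The claim also shows that an open and dense set of points enters $\cI$ or stops returning. If $\lambda < 1$, every infinite orbit enters $I$, through branches with non-zero derivative. So almost every such orbit equidistributes on $\cI$.

\myStep{7}{The case $s > s^*$.}
Now $\lambda > 1$, $A_2 > 2$, and $E_1 < 1$, so every tent expands intervals. Hence every interval has an iterate that meets $(c_\infty,\infty)$ or contains an interval $[z^*,W]$. Choose $N$, independently of $\ee$, with $\hat{f}(c_N) > c_\infty$. It suffices to show that $\max_{[z^*,W]} \hat{f} > W$ for all $W \in (z^*,c_N]$, since then the iterates of $[z^*,W]$ grow past $c_\infty$.

For $W < \hat{f}(c_1)$ this is clear. For $c_2 \le W \le c_N$ it follows from Lemma \ref{le:ineq}(iv). Finally let $\hat{f}(c_1) \le W \le c_2$. Since \eqref{eq:crisis} is negative, $\hat{f}(\hat{f}(c_1)) > f_1(0) = \hat{f}(c_1)$, and $\hat{f}' > 1$ between $\hat{f}(c_1)$ and $c_2$. So $\hat{f}(W) > W$. Thus an open and dense set of points stops returning.

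\myStep{8}{Return to the flow.}
If $r$ is small, a small orbit crosses $\Omega$ near $Y_g$ only within $\cB$. So its returns to $\Gamma$ form a bounded infinite orbit of $f$. Conversely, before scaling, the invariant sets found above involve only points within $\cO(|\mu|)$ of the centre of $\cB$. They are therefore unaffected by the cut-off, and generate invariant sets in $\cT$.

Consider the map taking an initial point to the end of its first sliding segment. Near any point where it is defined, it is a submersion to $\Gamma$ away from $\Sigma$ and finitely many surfaces of orbits that meet $\Gamma$ earlier. So null and nowhere dense subsets of $\Gamma$ pull back to sets of the same kind. This completes the proof.
\end{proof}

\section{Cycles of the truncated system}
\label{sec:trunc}

In this section we show that $\Psi$ has at most one fixed point. We then prove Proposition \ref{pr:shilnikov}.

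The free orbit of $T_m$ from $(0,0,q)$ is
\begin{equation}
\begin{gathered}
h = m(1-\cos t) + (q-m) B(t), \qquad B(t) = \frac{\re^{-\omega t} - \cos t + \omega \sin t}{1+\omega^2}, \\
\ell = -q \sin t - \omega m (1-\cos t), \qquad y = q \cos t + \omega m \sin t .
\end{gathered}
\label{eq:flight}
\end{equation}
If $q > 0$ and $\omega(q-m) > 0$, then $h(2\pi) < 0$. So the orbit first lands on $h = 0$ at a time $t \in (0,2\pi)$, say at $(\ell_0,y_0)$. If $\ell_0 = 0$, then $\ddot{h} = y_0 = -q < 0$ there, which is impossible. Thus $\ell_0 > 0$, the landing is transverse, and it depends smoothly on $q$ and $m$.

\subsection{Uniqueness}

\begin{proposition}
Let $\omega > 0$, $b \ne 0$, and $\tau_L \ne 1$. Then $\Psi$ is defined on an interval $(1,q_{\max})$, and $\Psi(q) = 1 + \tau_L(q-1) + o(q-1)$ as $q \to 1$. It has at most one fixed point $q^*$, and $\Psi'(q^*) \ne 1$. If $q^*$ exists and $\tau_L > 1$, then $a > 0$, $b > 1$, $q_{\max} = \infty$, and $\Psi' > 0$ everywhere.
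\label{pr:unique}
\end{proposition}

\begin{proof}
The expansion at $q = 1$ follows from the derivatives computed for $T_1$ in Lemma \ref{le:local}.

\myStep{1}{The slope of a chord.}
Let $m = 1$. The points $(0,q)$ and $(\ell_0,y_0)$ lie on a circle centred at $(-\omega,0)$. Let $-k$ be the slope of the chord joining them. Then $k > 0$ and
\begin{equation}
\ell_0 = \frac{2(qk-\omega)}{1+k^2}, \qquad y_0 = q - k \ell_0 .
\label{eq:chord}
\end{equation}
At the landing time $B(t) < 0$, so $\frac{dt}{dq} = \frac{B(t)}{\ell_0} < 0$. In Appendix \ref{app:chord} we show that
\begin{equation}
\frac{dk}{dq} > 0 .
\label{eq:kmono}
\end{equation}

\myStep{2}{The domain of $\Psi$.}
Let $q > m \ge 0$. A sliding orbit that reaches $\ell = 0$ does so with $y > 0$, hence transversally. The sliding eigenvalues solve $\sigma^2 + a\sigma + b = 0$. If neither is real and positive, then $b > 0$. For $m > 0$ the sliding equilibrium then lies in $\ell < 0$, and every sliding orbit reaches $\ell = 0$.

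Otherwise let $\sigma > 0$ be the larger eigenvalue and $\sigma'$ the other. The function $N = y - \sigma \ell + \omega m/\sigma$ satisfies
\[
\dot{N} = \sigma N, \qquad \dot{\ell} = \sigma' \ell + \frac{\omega m}{\sigma} - N .
\]
At the end of a sliding segment $N > 0$. Conversely, if $N > 0$, the derivative of $\re^{-\sigma' t} \ell$ is eventually below a negative constant, so sliding ends. By \eqref{eq:chord}, with $\omega m$ in place of $\omega$, the value of $N$ at landing has the sign of
\begin{equation}
\frac{\omega m}{\sigma q} - \frac{k^2 + 2k\sigma - 1}{k^2 + 2k\sigma + 1 + 2\sigma^2} .
\label{eq:Nsign}
\end{equation}
By homogeneity and \eqref{eq:kmono}, this is a strictly increasing function of $m/q \in [0,1)$. So the domain of $\Psi$ is an interval $(1,q_{\max})$.

\myStep{3}{At any fixed point, $a \ne 0$ and $\Psi' - 1$ has the sign of $-a$.}
Let $m = 1$. Regard $q$ and $k$ in \eqref{eq:chord} as independent, and let $\cF(q,k)$ be the value of $y$ at which the sliding orbit of $(\ell_0,y_0)$ ends. Parameterise this orbit by $0 \le t \le t_S$. The sliding field has divergence $-a$, so Liouville's formula gives
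\begin{equation}
\cF \,\rd \cF = \re^{-a t_S} \big( \dot{y}(0) \,\rd \ell_0 - \dot{\ell}(0) \,\rd y_0 \big) .
\label{eq:Liouville}
\end{equation}
Any linear combination of $\dot{\ell}$ and $\dot{y}$ solves $\ddot{\phi} + a\dot{\phi} + b\phi = 0$. If it is not identically zero, it has at most one zero on $[0,t_S]$. For $b < 0$ this holds because the eigenvalues are real. For $b > 0$ it follows from Sturm's separation theorem, because $\dot{y} = b\ell + \omega > 0$.

Now suppose $\cF = q$. The function $\Delta = y + k\ell - q$ vanishes at $t = 0$ and $t = t_S$, and $\dot{\Delta}(t_S) = \omega - kq < 0$. Since $\dot{\Delta}$ has at most one zero, $\Delta > 0$ on $(0,t_S)$.

First we vary $q$. Put $q_c = \omega/k \in (0,q)$. By \eqref{eq:chord}, $(q-q_c)\,\partial_q(\ell_0,y_0) = (\ell_0,y_0-q_c)$. The function $\Xi = \ell \dot{y} - (y-q_c)\dot{\ell}$ satisfies $\dot{\Xi} + a\Xi = -q_c \dot{\Delta}$ and $\Xi(t_S) = q(q-q_c)$. So \eqref{eq:Liouville} and an integration by parts give
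\begin{equation}
q(q-q_c)(\partial_q \cF - 1) = \re^{-a t_S}\,\Xi(0) - \Xi(t_S) = -a q_c \int_0^{t_S} \re^{a(t-t_S)} \Delta \,dt .
\label{eq:dq}
\end{equation}

Next we vary $k$. Let
\[
j = (b-1)y - a(\ell+\omega) = -(b-1)\dot{\ell} - a\dot{y} .
\]
By \eqref{eq:chord}, $\partial_k(\ell_0,y_0) = \frac{2}{1+k^2}(y_0,-\ell_0-\omega)$. So $\partial_k \cF$ has the sign of $j(0)$, by \eqref{eq:Liouville}. The quantity $(\ell+\omega)^2 + y^2$ has derivative $2\ell j$ and takes equal values at the two ends. Thus $\int_0^{t_S} \ell j \,dt = 0$, that is,
\[
(b-1) \frac{\ell_0^2}{2} = a \int \ell \,\rd y = a \left( \frac{k \ell_0^2}{2} + \int \ell \,\rd \Delta \right).
\]
By Green's theorem, the last integral is the area between the orbit and the chord, so is positive. If $a = 0$, then $b = 1$ and $\tau_L = 1$, which is excluded. So $a \ne 0$ and $\frac{b-1}{a} > k$. Hence $j(t_S) = (b-1)q - a\omega$ has the sign of $a$. Since $j$ must change sign and has at most one zero, $j(0)$ has the sign of $-a$.

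Thus $\partial_q \cF - 1$ and $\partial_k \cF$ both have the sign of $-a$. By \eqref{eq:kmono}, so does $\Psi' - 1 = \partial_q \cF - 1 + \frac{dk}{dq}\,\partial_k \cF$. Consecutive simple zeros of $\Psi(q) - q$ would have opposite slopes, so there is at most one.

\myStep{4}{Monotonicity.}
Suppose $\tau_L > 1$ and $q^*$ exists. Then $\Psi'(q^*) < 1$, so $a > 0$. Also $b - 1 - a\omega > 0$ by \eqref{eq:tauL2}. Hence $b > 1$, and $q_{\max} = \infty$ by Step 2. With primes denoting derivatives along the landing curve, $(\ell_0+\omega)\ell_0' + y_0 y_0' = q$. So \eqref{eq:Liouville} gives
\[
\re^{a t_S} \Psi \Psi' = q + \ell_0 \big( (b-1-a\omega) \ell_0' + a \zeta_0' \big),
\]
where $\zeta_0 = \omega \ell_0 + y_0 - 1 = (q-1)\re^{-\omega t}$ and $t$ is again the landing time. By Step 1, $\zeta_0' > 0$.

Following the free orbit backwards from the landing point gives
\[
\int_0^t \re^{-\omega \tau} \big( (\ell_0+\omega)\cos\tau + y_0 \sin\tau - \omega \big) \,d\tau = 0,
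\]
and the integrand vanishes at $\tau = t$. Differentiate this in $q$. Since $\int_0^t \re^{-\omega\tau} \sin\tau \,d\tau > 0$, the equality $\ell_0' = 0$ would force $y_0' = 0$, and hence $q = 0$. Since $\ell_0 \to 0$ as $q \to 1$, we conclude that $\ell_0' > 0$. Thus $\Psi' > 0$.
\end{proof}

\subsection{Sliding Shilnikov orbits}

\begin{proof}[Proof of Proposition \ref{pr:shilnikov}]
Take either $\omega < 0$, $m = 1$, and $0 < q < 1$, or small $\omega > 0$, $m = -1$, and $q > 0$. The landing point $(\ell_0,y_0)$ does not depend on $a$ or $b$. It is the sliding equilibrium if we choose $a = -y_0/\ell_0$ and $b = |\omega|/\ell_0$. It is then an unstable focus exactly when $0 < y_0/\sqrt{|\omega| \ell_0} < 2$.

For small $q$, \eqref{eq:flight} gives $t \sim 3q/|\omega|$ and $y_0 \sim -2q$, so this ratio is negative. At the other end of the range of $q$ it tends to $+\infty$. Indeed, in the first case $(\ell_0,y_0) \to (0,1)$. In the second, $y_0/q$ tends to the cosine of the first positive zero of $B$, and this zero is close to $2\pi$.

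Let $q_0$ be the least value at which the ratio is $2$. There $a = -2\sqrt{b}$, and the backward sliding orbit of $(0,q_0)$ has
\[
\ell(-\tau) = \ell_0 \left( 1 - (1+\sqrt{b}\,\tau)\, \re^{-\sqrt{b}\,\tau} \right) + q_0 \tau \,\re^{-\sqrt{b}\,\tau} > 0, \qquad \tau > 0 .
\]
So it converges to the equilibrium within the sliding region. This property is open. Fixing $q$ slightly below $q_0$ therefore gives a sliding Shilnikov orbit of $T_m$.

Now let $M$ be the matrix of the free motion of $T_0$. Put $H = h$ and $F_R = (M + \eta I) Z - \|Z\|^2 Z$, where $Z = Y - \nu(1,-\omega,0)$. After rescaling by $m\nu$, this field is smooth in $(\nu,\eta)$ and reduces to that of $T_m$ at $(0,0)$. Follow it from the point of $\Gamma$ with $y = q$, and let the constant vector $F_L(\nu,\eta)$ be minus its value at the landing point. Then (A1)--(A4) hold, and the landing point remains a pseudo-equilibrium. The other properties are open, so the Shilnikov orbit persists for $m\nu > 0$. When $m = 1$, it meets $\Gamma$ at $q < 1$, away from $Y_g$.
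\end{proof}

\section{Proof of Theorem \ref{th:global}}
\label{sec:global}

Here $\omega > 0$. A {\em flight} is a maximal orbit segment in $h > 0$. A {\em visit} is a point of an orbit that lies on $\Gamma$ and has $\cL_V V_1 \ge 0$, where $\cL_V$ is the Lie derivative. Once an orbit is in $h \ge 0$, every later flight starts at a visit, and every sliding segment ends at one. On $\Gamma$ we have $\cL_V V_1 = y + o(|y|+\rho)$, so visits satisfy $y \ge -o(\rho)$. We first describe returns at all scales above that of the grazing cycle.

\begin{lemma}
The limit $\Lambda$ exists. Moreover, let $(\nu,\eta) \to (0,0)$ and let $U$ shrink to $X_0$ along a sequence. Suppose visits at $y$, with $\rho/y \to m \in [0,1)$, are followed within $U$ by next visits at $y'$. Then $y'/y \to m \Psi(1/m)$ if $1/m < q_{\max}$, and $y'/y \to \Lambda$ otherwise.
\label{le:outer}
\end{lemma}

\begin{proof}
Rescale by $y$. The flight converges to that of $T_m$ from $(0,0,1)$, which lands transversally. The orbit then follows the planar field $V_S$, whose derivative converges to the sliding matrix uniformly on the rescaled neighbourhood. If the limiting sliding orbit ends, it does so transversally, and $y'/y$ converges to its end value. If not, Step 2 of Proposition \ref{pr:unique} leaves three cases.
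\begin{itemize}
\setlength{\itemsep}{0pt}
\item The sliding equilibrium is a stable node and $m = 0$. The orbits become trapped arbitrarily near the origin before sliding ends, so $y'/y \to 0$.
\item It is an unstable node. The orbits leave any given ball, and cannot re-enter it while sliding. So $y'/y \to \infty$.
\item It is a saddle. One unstable branch stays in $\ell > 0$. Orbits that follow it enter an invariant cone disjoint from $\Gamma$ and leave $U$, contrary to assumption. This excludes $N < 0$ at landing, so $N = 0$, and $1/m = q_{\max}$ by \eqref{eq:Nsign}. The orbits pass near the saddle and then follow the other branch, which meets $\ell = 0$ at $y = m\omega/|\sigma'|$. So $y'/y \to m\omega/|\sigma'|$, including when $m = 0$.
\end{itemize}
Thus the limit is the same for all sequences with $1/m \ge q_{\max}$. The argument applies equally to the systems $T_{1/q}$ with $q \to q_{\max}$. So $\Lambda$ exists and equals this limit.
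\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
We fix $\ee$ and $\cB$ as in \S\ref{sec:small}, then choose a much smaller $\ee_0 > 0$, and finally choose $U$ and $\delta$. We rescale by $\rho$ and write $q$ for the rescaled $y$-value of a visit. A visit is {\em outer} if $q \ge 1 + \ee_0$.

\myStep{1}{Orbits that stop switching.}
An orbit that eventually follows $F_R$ in $U$ converges to $X^*$ or to the Hopf cycle, by the centre manifold and Hopf theorems \cite{Ku04}.

An orbit that eventually stays on $\Sigma$ follows $V_S$ in $V_1 \le 0$. This field has a single local zero, with $\ell = -\omega/b + o(1)$. If the sliding matrix is hyperbolic, the orbit converges to this zero, which forces $b < 0$. Otherwise $a = 0$ and $b > 0$. Then orbits of $V_S$ wind around a zero in $V_1 > 0$, so cannot stay in $V_1 \le 0$.

It remains to treat orbits in $U$ that have flights of finite duration at arbitrarily late times.

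\myStep{2}{Outer visits.}
By Proposition \ref{pr:unique}, $q^*$ exists exactly when $(\tau_L-1)(\Lambda-1) < 0$. In that case we take $\ee_0$ much smaller than $q^* - 1$. By transversality, the true return map converges to $\Psi$ in $C^1$ on compact subsets of $(1,q_{\max})$. So it has a unique fixed point near $q^*$, which is hyperbolic. This gives $\cC$ and item 1.

Away from $q^*$, Lemma \ref{le:outer} and compactness in $m$ show that the ratio $q'/q$ at an outer visit is bounded away from $1$. It lies on the same side of $1$ as $\tau_L$, unless $q^*$ exists and $q > q^*$, in which case it lies on the other side. Visits in $U$ are bounded. So an orbit whose visits are eventually all outer converges to $\cC$. Here, if $\cC$ is stable, we use the fact that the true return map sends $[1+\ee_0,2q^*]$ monotonically into itself.

\myStep{3}{Long flights.}
Suppose a flight starts at a visit that is not outer, and has finite duration greater than $3\pi$. We claim that $\mu < 0$, and that the next visit has $|\xi| \le K|\mu|$.

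By \eqref{eq:sinusoid}, there is $C_0$ such that $\|Y\| \le C_0$ on every free arc of $T_1$ of duration $2\pi$ on which $h \ge -1$ and $|\zeta| \le 3$. Enlarge $C_0$ so that it also bounds the first loop of our flight. While $\|Y\| \le 2C_0$ we have $\dot{\zeta} = -\omega\zeta + o(1)$, and so
\begin{equation}
-2 \le \zeta \le 2\ee_0 .
\label{eq:zetaBound}
\end{equation}
Also, each arc of duration $2\pi$ is $o(1)$-close to a free arc of $T_1$. So the flight never reaches $\|Y\| = 2C_0$, and \eqref{eq:zetaBound} holds throughout.

As $\ee_0$ and the parameters tend to zero, any limit of the final arc of the flight is a free arc of $T_1$ on $[-2\pi,0]$ with $h \ge 0$, $\zeta \le 0$, and $h(0) = 0$. By \eqref{eq:sinusoid},
\[
0 \le h(-2\pi) = \frac{(1-\lambda)\,\zeta(-2\pi)}{1+\omega^2} \le 0 .
\]
So $\zeta = 0$ and $h = 1 - \cos t$. Thus the flight ends as close to $Y_g$ as we wish.

Now trace its crossings $(x_{n-1},x_n)$ of $\Omega$ backwards from the end. They may stay in $\cB$ back to the initial visit, where $\Phi_1 = x_1 > 0$. Otherwise one crossing lies in $\cB$ at a distance from the centre that is bounded below independently of $\ee_0$, and all later crossings lie in $\cB$. For $T_1$ we have $\xi = x$ on $\zeta = 0$. So \eqref{eq:dxi} and \eqref{eq:zetaBound} give $x_n - x_{n-1} \ge -\cO(\ee_0)$ at this crossing, and
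\[
\Phi_n \ge (1-\theta) \max(x_{n-1},x_n) - \cO(\ee_0) > 0 .
\]
In both cases \eqref{eq:cone} applies from a crossing with $\Phi_n > 0$ until the end of the flight. If $\mu > 0$, the flight could not end. If $\mu < 0$, the argument for \eqref{eq:bounded} gives the claim.

\myStep{4}{Visits that are not outer.}
For $m = 1$, \eqref{eq:flight} can be written as
\[
h(t) = q(1-\cos t) + (1-q)\,\omega \int_0^t \re^{-\omega(t-\tau)} (1-\cos\tau) \,d\tau .
\]
This is positive for $t > 0$ when $0 \le q < 1$. So, by the convergence of orbits in \S\ref{sub:rescale}, a visit with $q \le 1 - \ee_0$ is followed by a flight that includes the times $[1,4\pi]$. This flight starts with $\zeta \le o(1)$, so Step 3 applies. Step 3 also applies to visits with $|q-1| < \ee_0$ and $\xi > 0$. At all other visits that are not outer we have $\xi \le 0$, and the next visit is
\[
f_1(\xi) = \mu + (\tau_L + \cO(\ee))\,\xi .
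\]
Note that $\xi$ decreases with $q$, by \eqref{eq:dxi}.

Let $\tau_L < 1$. Iterating $f_1$ produces no outer visit, and leads either to $\xi > 0$ or, when $\mu < 0$, to $|\xi| \le K|\mu|$. So if the orbit has a visit that is not outer, then $\mu < 0$ and a later visit has $|\xi| \le K|\mu|$. By \eqref{eq:bounded} and the form of $f_1$, all subsequent visits are $\cO(|\mu|)$, with a bounded number of loops between them. So the orbit is eventually small.

Let $\tau_L > 1$. If $\mu < 0$, then $f_1(\xi) \le \xi + \mu$, and by Step 2 of \S\ref{sec:small} a visit with $|\xi| \le K|\mu|$ is followed by one with $\xi < 0$. If $\mu > 0$, Step 3 excludes $\xi > 0$, and $f_1$ is expanding. So after a visit that is not outer, the orbit either lies on the small periodic orbit or reaches an outer visit with $q = 1 + \cO(\ee_0)$. In the latter case all later visits are outer, by Step 2.

Together with Step 2, this proves item 2.
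\end{proof}

\begin{proof}[Proof of Corollary \ref{co:chaos}]
Since $\tau_L \ne \lambda$, (A4) holds, and Theorem \ref{th:small} gives the attractor. By \eqref{eq:tauL2}, $\kappa < 0$, so $\dot{\zeta} \le -\omega\zeta$ by \eqref{eq:zeta}. For $q > 1$ the flight lasts longer than $\pi$, because $B(t) = \int_0^t \re^{-\omega(t-\tau)} \sin\tau \,d\tau > 0$ on $(0,\pi]$. Hence $\Psi(q) - 1 \le \re^{-\pi\omega}(q-1)$, and $\Lambda < 1$.
\end{proof}

\section{Consequences for mathematical models}
\label{sec:appl}

The minimal example of \cite{Si26} has
\[
F_L = (0,-2,1), \quad F_R = \left( X_2,\ -X_1 + \eta X_2 - X_2^3,\ -\tfrac{1}{5} X_3 \right), \quad H = \nu - X_1 - 2X_2 - 3X_3 ,
\]
and (A1)--(A3) are checked there. From \eqref{eq:ab} and \eqref{eq:tauL2},
\[
\omega = \tfrac{1}{5}, \qquad a = \tfrac{14}{5}, \qquad b = -\tfrac{13}{5}, \qquad \tau_L = 4 \re^{-2\pi/5} - 3 < -1 .
\]
Corollary \ref{co:chaos} proves that the system has a chaotic attractor, as the simulations in \cite{Si26} suggest. Near the codimension-two point, it exists throughout the region above the grazing curve with $\nu > 0$. Every orbit that stays in $U$ is then eventually small, or converges to one of the two unstable equilibria.

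For the two food chain models of \cite{Si26} we rely on the numerical values reported there, which give $\gamma_0 < 0$ and $b < 0$. The pest control model has $\tau_L \approx -0.023$. So, near the codimension-two point, its stable sliding cycle persists from the grazing curve all the way to the boundary equilibrium curve. The harvesting model has $\tau_L \approx 1.541$, and $\cC$ cannot exist because $b < 0$. Beyond the grazing curve every orbit leaves $U$, unless it converges to one of the two unstable equilibria. This accounts for the jump to a distant attractor observed in \cite{Si26}.

\section{Summary and discussion}
\label{sec:conc}

The two limiting coefficients computed in \cite{Si26} determine the type of the attractor near the grazing cycle, uniformly in the parameters. When $\gamma_0 < 0$, the signs of $b$ and $\Lambda - 1$ determine the remaining limit sets on or involving $\Sigma$ in a fixed neighbourhood. Setting $\ee = 0$ in \S\ref{sec:small} also verifies the uniqueness seen numerically in \cite{Si26} for the limiting map, for generic $\tau_L$ and all $\tau_R > 1$ with $\tau_R \ne 2$. These are exactly the values of $\tau_R$ that arise under (A2).

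The results include situations in which the Hopf cycle is unstable. If the Hopf bifurcation is subcritical, $\gamma_0 < 0$, and $\tau_L < -1$, then the chaotic attractor coexists with the stable equilibrium for $\pGS(\nu) < \eta < 0$. If $\gamma_0 > 0$, sliding can create an attractor even though $F_R$ has none locally, and this occurs for $\eta < \pGS(\nu)$.

We have not treated the values of $\tau_L$, $b$, and $\Lambda$ excluded above, nor the case $u^\sT v = 0$. These have codimension three. We have not classified the dynamics for $\nu \le 0$, or outside $\cT$ when $\gamma_0 > 0$, where Proposition \ref{pr:shilnikov} shows that infinitely many further periodic orbits can occur. It would also be interesting to count the components of $\cI$ for the full system, and to study higher dimensions, where the return map on $\Gamma$ is no longer one-dimensional.

\appendix

\section{Proof of Lemma \ref{le:ineq}}
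\label{app:linear}

The number $p_n$ is the mean of $1,\ldots,n$ with weights $\lambda^{i-1}$. If $\lambda < 1$, then $p_n \le \frac{n+1}{2} \le \bar{c}_n$ and $p_n < \frac{1}{1-\lambda}$. This gives (i). If $\lambda > 1$, then $p_n \ge \frac{n+1}{2} \ge \bar{c}_n$.

For (ii), $A_2 \le 2$ means $1+s \le \frac{3}{1+\lambda}$, so $\lambda < \frac{1}{2}$. The inequality $sp_n < \bar{c}_n$ is equivalent to $(1+s)p_n < n+1$. It holds because
\[
(1+s) p_2 \le \frac{3(1+2\lambda)}{(1+\lambda)^2} < 3, \qquad (1+s) p_n < \frac{3}{1-\lambda^2} < 4 .
\]

For (iii), note that $n \ge 2$ because $p_1 = 1$. Since $\lambda > 1$,
\[
S_n (S_n - 1) = \sum_{i=0}^{n-1} \sum_{j=1}^{n-1} \lambda^{i+j} \ge \sum_{i=0}^{n-1} \sum_{j=1}^{n-1} \lambda^{\max(i,j)} = 2 \sum_{i=1}^{n-1} i \lambda^i = 2 S_n (p_n - 1).
\]
So $s \ge \frac{1}{p_n} \ge \frac{2}{S_n+1}$. It follows that $sA_n \ge 2 - \frac{4}{(S_n+1)^2} \ge \frac{14}{9}$ and $A_{n+1} \ge S_{n+1} + 1 \ge 4$. Thus $E_n \le \frac{9}{14} + \frac{1}{4} = \frac{25}{28}$.

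For (iv), the expression \eqref{eq:crisis} is negative, so $E_1 < \frac{1}{s} + \frac{1}{A_2} < 1$. Also $s^* - 1 = \frac{1}{\lambda + \sqrt{S_3}} > \frac{1}{S_3}$, because $(1+\lambda^2)^2 > S_3$. So for $n \ge 2$, \eqref{eq:linear} gives $\bar{c}_{n+1} \le p_n \left( 1 + \frac{1}{S_3} \right) < s p_n$.

\section{Monotonicity of the chord slope}
\label{app:chord}

Here we prove \eqref{eq:kmono}. About the centre $(-\omega,0)$, the ends of the chord have polar angles $\psi = \arctan(q/\omega)$ and $\psi + t$. So $k = \cot(\psi + t/2)$. Since $h(t) = 0$, we have $B(t) = -\frac{1-\cos t}{q-1}$. Put
\[
c = -\cot\frac{t}{2}, \qquad p = \frac{1 - \re^{-\omega t}}{1-\cos t},
\]
so that $\ell_0 = (1-\cos t)(qc - \omega) > 0$. Then
\[
\frac{d}{dq} \left( \psi + \frac{t}{2} \right) = \frac{\omega}{q^2+\omega^2} - \frac{1}{2(q-1)(qc-\omega)} .
\]
Hence \eqref{eq:kmono} is equivalent to the positivity of $Q = q^2 + \omega^2 - 2\omega(q-1)(qc-\omega)$.

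The equation $h(t) = 0$ can be rearranged as $(q-1)p = q + \omega^2 - \omega c (q-1)$. Substituting this and expanding verifies the identity
\[
(1+\omega^2) Q = (q-1)^2 \left( p^2 + 2\omega^2 p - \omega^2 (1+c^2) \right).
\]
Since $1 + c^2 - 2p = \re^{-\omega t}/\sin^2(t/2)$, we arrive at
\[
(1+\omega^2) Q = \frac{(q-1)^2 \,\re^{-\omega t}}{\sin^4(t/2)} \left( \sinh^2 \frac{\omega t}{2} - \omega^2 \sin^2 \frac{t}{2} \right).
\]
This is positive because $\sinh(\omega t/2) > \omega t/2 > \omega \sin(t/2) > 0$.

\end{document}
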